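# A short construction of resolving Smale covers of finitely presented systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finitely presented system is the image of a Smale space under a $u$-resolving factor map. If the system is transitive, the cover can be taken transitive and almost one-to-one. We give a short, self-contained proof of this theorem of Fried and Fisher. The cover is obtained by completing the system in an explicit metric, and its properties follow from one estimate. The same method proves Fisher's minimality and lifting theorems.

## 1. Introduction

A *system* is a homeomorphism $f$ of a nonempty compact metric space $(Y,d)$. In any system we write $x_n$ for the $n$th iterate of $x$. For $I\subset\mathbb Z$ put
$$d_I(x,y)=\sup_{n\in I}d(x_n,y_n),\qquad d^-=d_{\le0},\qquad d^+=d_{\ge0}.$$
The system is *expansive* if there is $c>0$ such that $d_{\mathbb Z}(x,y)\le c$ implies $x=y$. It is *finitely presented* if it is expansive and a factor of a shift of finite type. It is *transitive* if, for all nonempty open $U$ and $V$, some $f^n(U)$ with $n\ge1$ meets $V$.

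Call $z$ an *$\varepsilon$-splice of $(x,y)$ at time $n$* if
$$d_{\le n}(x,z)\le\varepsilon\quad\text{and}\quad d_{\ge n}(z,y)\le\varepsilon .$$
The time is $0$ unless stated otherwise. This is a closed condition on $(x,y,z)$. As in [5], a *Smale space* is an expansive system with canonical coordinates: for each $\varepsilon>0$, every sufficiently close pair has an $\varepsilon$-splice. For small $\varepsilon$ the splice is unique, by expansiveness.

The unstable set $W^u(x)$ consists of the $y$ with $d(x_n,y_n)\to0$ as $n\to-\infty$. The stable set $W^s(x)$ is defined with $n\to+\infty$. A factor map is *$u$-resolving* if it is injective on each unstable set, and *$s$-resolving* if it is injective on each stable set.

**Theorem A** ([5, Theorem 1.1]). *Let $(Y,f)$ be finitely presented.*

1. *There are a Smale space $(X,F)$ and a $u$-resolving factor map $p:X\to Y$.*
2. *If $Y$ is transitive, they can be chosen so that $X$ is transitive and every point of a residual subset of $Y$ has exactly one preimage.*

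**Previous proofs.** For sofic shifts, the covers are those of Fischer [4] and Krieger [7]. In general, proofs were given by Fried [6] and by Fisher [5], whose construction avoids what he identifies as a difficult step in Fried's.

Fisher builds an auxiliary shift of finite type from rectangles with the Markov property. He enlarges the rectangles, uses them to define an equivalence relation, shows that the relation is forward closed and of finite type, and proves that the quotient has canonical coordinates. For part 2 he also uses spectral decomposition, entropy and an analysis of periodic points. Deeley and Stocker [3] rely on this construction and describe it as much more involved than the sofic one. I know of no later simplification.

**What is new.** The theorems here are known; the construction and proofs are new. We attach to each point $x$ a function $\phi_x$, where $\phi_x(y)$ measures how accurately the past of $x$ can be spliced to the future of $y$. We complete $Y$ in the metric $\|\phi_x-\phi_{x'}\|_\infty$ and let $X$ be the closure of the set of orbits.

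The proof of Theorem A occupies Sections 2–4. Beyond recoding a shift of finite type as a one-step shift, it uses only the triangle inequality, compactness and Baire's theorem. It needs no adapted metric, Markov partition, auxiliary shift of finite type, quotient space, spectral decomposition, entropy or periodic points.

Sections 5 and 6 apply the method to the other two results announced in the abstract of [5].

**Theorem B** ([5, Theorem 1.2]). *Let $Y$ be transitive and finitely presented, and let $p:X\to Y$ be the cover constructed for Theorem A(2). Every $u$-resolving factor map $\alpha:Z\to Y$ from a transitive Smale space equals $p\beta$ for a $u$-resolving factor map $\beta:Z\to X$.*

**Theorem C** ([5, Theorem 1.4]). *Let $\psi:Y'\to Y$ be a finite-to-one factor map of transitive finitely presented systems. There are transitive Smale spaces $\tilde Z,\tilde Y$, $u$-resolving factor maps $\theta':\tilde Z\to Y'$ and $\theta:\tilde Y\to Y$, and an $s$-resolving factor map $\tilde\psi:\tilde Z\to\tilde Y$ with $\theta\tilde\psi=\psi\theta'$.*

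Theorem C was proved earlier by Putnam [8] for almost one-to-one maps of Smale spaces, and by Boyle [2] in dimension zero.

**Sources of ideas.** The function $\phi_x$ is a quantitative version of Krieger's future set, and the map $\iota$ below corresponds to his section of the future cover [7]; see also [10]. The sets $A(x)$ come from the subset construction of automata theory and are close to Fisher's sets $E_i(s)$. The idea of obtaining a resolving extension by completion in a new metric comes from Putnam [8].

## 2. The metric

Let $(Y,f)$ be finitely presented. Rescale $d$ so that $d_{\mathbb Z}(x,y)\le4$ implies $x=y$. For each $\varepsilon>0$ there is an integer $N=N(\varepsilon)\ge1$ such that
$$d_{[-N,N]}(x,y)\le4\ \Longrightarrow\ d(x,y)\le\varepsilon/2. \tag{E}$$
Otherwise a limit of counterexamples would contradict expansiveness. In particular, $d^-(x,y)\le4$ implies $y\in W^u(x)$, and $d^+(x,y)\le4$ implies $y\in W^s(x)$.

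Let $\pi:\Sigma\to Y$ be a factor map from a shift of finite type. After passing to higher blocks, $\Sigma$ is one-step and each set $B_i=\pi\{s:s(0)=i\}$ has diameter at most $1$. If $s(0)=t(0)$, then the past of $s$ followed by the future of $t$ is a point of $\Sigma$, and its image is a $1$-splice of $(\pi s,\pi t)$. So:

> The finitely many closed sets $B_i$ cover $Y$, and every pair of points in the same $B_i$ has a $1$-splice.

We make no further use of $\Sigma$. Put
$$A(x)=\{i:\ d^-(x,z)\le1\text{ for some }z\in B_i\}.$$
By compactness, each set $\{x:i\in A(x)\}$ is closed.

Now define
$$\phi_x(y)=\min\Big\{1,\ \inf_{z\in Y}\max\big(d^-(x,z),\,d^+(z,y)\big)\Big\},\qquad D(x,x')=\sup_{y\in Y}|\phi_x(y)-\phi_{x'}(y)|.$$
The triangle inequality for $d^-$ gives
$$D\le d^-. \tag{1}$$
Since $\phi_y(y)=0$, we have $\phi_x(y)\le D(x,y)$. Hence
$$D(x,y)<r\le1\ \Longrightarrow\ (x,y)\text{ has an $r$-splice}. \tag{2}$$
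In particular $d(x,y)\le2D(x,y)$ whenever $D(x,y)<1$, so $D$ is a metric. Topological terms applied to $Y$ will still refer to $d$.

The main estimate says that a rough splice made long ago is an accurate splice now.

**Lemma 1.** *Let $0<\varepsilon<1$, $m\ge2N(\varepsilon)$ and $d_{[-m,m]}(x,x')\le1$. Suppose that*

(S) *whenever $d^-(x,z)\le1$, the pair $(x',z)$ has a $2$-splice at time $-m$.*

*Then $\phi_{x'}\le\phi_x+\varepsilon$.*

*Proof.* Write $N=N(\varepsilon)$. Let $d^-(x,z)\le1$, and let $z'$ be the splice given by (S). For $-m\le n\le0$,
$$d(x'_n,z'_n)\le d(x'_n,x_n)+d(x_n,z_n)+d(z_n,z'_n)\le4,$$
so $d^-(x',z')\le4$. By (E), each of
$$d_{\le-N}(x',z'),\qquad d_{[-N,0]}(x,x'),\qquad d_{\ge-N}(z,z')$$
is at most $\varepsilon/2$. Therefore, for every $y$,
$$d^-(x',z')\le d^-(x,z)+\varepsilon,\qquad d^+(z',y)\le d^+(z,y)+\varepsilon .$$
Points $z$ with $d^-(x,z)>1$ do not affect $\phi_x$, so the lemma follows. ∎

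**Lemma 2.** *Let $0<\varepsilon<1$, $m\ge2N(\varepsilon)$ and $d_{[-m,m]}(x,x')\le1$. Suppose that*
$$\text{(a)}\ \ A(x_{-m})=A(x'_{-m})\qquad\text{or}\qquad\text{(b)}\ \ D(x_{-m},x'_{-m})\le\tfrac12 .$$
*Then $D(x,x')\le\varepsilon$.*

*Proof.* By symmetry it suffices to check (S). Let $d^-(x,z)\le1$.

(a) Choose $i$ with $z_{-m}\in B_i$. Then $i\in A(x_{-m})=A(x'_{-m})$, so some $t\in Y$ has $t_{-m}\in B_i$ and $d_{\le-m}(x',t)\le1$. A $1$-splice of $(t,z)$ at time $-m$ is a $2$-splice of $(x',z)$ at time $-m$.

(b) By (E), $\phi_{x_{-m}}(z_{-m})\le d_{\le-m}(x,z)\le\varepsilon/2<\frac12$. Hence $\phi_{x'_{-m}}(z_{-m})<1$, which gives the splice. ∎

**The metric $D$ is totally bounded.** Given $0<\varepsilon<1$, take $m=2N(\varepsilon)$ and cover $Y$ by finitely many sets of $d_{[-m,m]}$-diameter at most $1$. Split each set according to the finitely many values of $A(x_{-m})$. By Lemma 2(a), the pieces have $D$-diameter at most $\varepsilon$.

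So the completion $K$ of $(Y,D)$ is compact. The identity of $Y$ extends to a continuous map $q:K\to(Y,d)$, with $d(qa,qb)\le2D(a,b)$ whenever $D(a,b)<1$.

## 3. The cover: proof of Theorem A(1)

Give $K^{\mathbb Z}$ the left shift $F$ and the metric
$$\rho(\xi,\xi')=\sup_n2^{-|n|}D(\xi(n),\xi'(n)).$$
Let $\iota:Y\to K^{\mathbb Z}$ send $x$ to its orbit $(x_n)_{n\in\mathbb Z}$.

Let $T\subset Y$ be any dense union of unstable sets with $f(T)=T$. For Theorem A(1), take $T=Y$. Define
$$X=\overline{\iota(T)},\qquad p:X\to Y,\quad p(\xi)=q(\xi(0)).$$
Then $X$ is compact, $F(X)=X$, and $p$ is continuous. On $T$ we have $p\iota=\mathrm{id}$ and $F\iota=\iota f$. By density and compactness, $p$ is a factor map.

**Lemma 3.** *If $p\xi=p\xi'$ and $D(\xi(-m),\xi'(-m))<\frac12$ for infinitely many $m>0$, then $\xi=\xi'$.*

*Proof.* Given $0<\varepsilon<1$, choose such an $m\ge2N(\varepsilon)$. If $\iota x,\iota x'\in\iota(T)$ are close enough to $\xi,\xi'$, then $x$ and $x'$ are both close to $p\xi$ and satisfy the hypotheses of Lemma 2(b). Passing to the limit gives $D(\xi(0),\xi'(0))\le\varepsilon$. Thus $\xi(0)=\xi'(0)$. The hypothesis is shift invariant, so $\xi=\xi'$. ∎

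**The map $p$ is $u$-resolving.** If $\xi'\in W^u(\xi)$, then $D(\xi(-m),\xi'(-m))\to0$. If also $p\xi=p\xi'$, Lemma 3 gives $\xi=\xi'$.

**The system $X$ is expansive.** If $\rho_{\mathbb Z}(\xi,\xi')\le\frac14$, then $d_{\mathbb Z}(p\xi,p\xi')\le\frac12$. So $p\xi=p\xi'$, and Lemma 3 gives $\xi=\xi'$.

**The system $X$ has canonical coordinates.** Let $0<\varepsilon\le\frac14$, and choose $m\ge2N(\varepsilon)$ with $2^{-m}\le\varepsilon$. We show that every pair in $X$ at distance less than $2^{-m}\varepsilon$ has a $2\varepsilon$-splice in $X$. By density and compactness, it suffices to treat a pair $(\iota x,\iota y)$ with $x,y\in T$.

We have $D(x_n,y_n)<\varepsilon$ for $|n|\le m$. By (2), the pair $(x,y)$ has an $\varepsilon$-splice $z$ at time $m$. Then $z\in W^u(x)\subset T$, and (1) gives
$$D(x_n,z_n)\le\varepsilon\qquad(n\le m). \tag{3}$$
So $D(z_n,y_n)\le2\varepsilon\le\frac12$ for $|n|\le m$. Together with $d_{\ge m}(z,y)\le\varepsilon$, this gives $d^+(z,y)\le1$.

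For $n>m$, apply Lemma 2(b) to the pair $(z_n,y_n)$, with $n$ in place of $m$. Its hypotheses are $d_{[0,2n]}(z,y)\le1$ and $D(z,y)\le\frac12$, which we have just checked. It gives $D(z_n,y_n)\le\varepsilon$. Altogether,
$$D(z_n,y_n)\le2\varepsilon\qquad(n\ge-m). \tag{4}$$
Since $D\le1$ and $2^{-m}\le\varepsilon$, (3) and (4) give $\rho^-(\iota x,\iota z)\le\varepsilon$ and $\rho^+(\iota z,\iota y)\le2\varepsilon$. So $\iota z$ is the required splice.

This proves Theorem A(1). ∎

## 4. The transitive case: proof of Theorem A(2)

Let $Y$ be transitive. Let $T$ be the set of points whose backward orbit visits every nonempty open set infinitely often:
$$T=\bigcap_U\ \bigcap_{k\ge1}\ \bigcup_{n\ge k}f^n(U),$$
where $U$ runs over a countable base of nonempty open sets. By transitivity and Baire's theorem, $T$ is a dense $G_\delta$. It is invariant. It is a union of unstable sets, because backward asymptotic orbits have the same backward limit points. So Section 3 gives a Smale space $X=\overline{\iota(T)}$ and a $u$-resolving factor map $p:X\to Y$.

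**Each $y\in T$ has the single preimage $\iota y$.** Closed sets have nowhere dense boundaries. Hence:

(O) Given finitely many closed subsets of $Y$, there is a nonempty open set on which membership in each of them is constant.

Take $m=2N(\frac14)$. By (O), $A(x_{-m})$ is constant for $x$ in some nonempty open set $O$. Shrink $O$ so that its $d_{[-m,m]}$-diameter is at most $1$. By Lemma 2(a), its $D$-diameter is at most $\frac14$. The same bound holds for the open set $q^{-1}(O)\subset K$, in which $O$ is dense.

If $p\xi=p\xi'=y\in T$, then $y_{-n}\in O$ for infinitely many $n>0$. For these $n$, both $\xi(-n)$ and $\xi'(-n)$ lie in $q^{-1}(O)$. Lemma 3 gives $\xi=\xi'$.

**The system $X$ is transitive.** A nonempty open set $U\subset X$ meets $\iota(T)$, so it contains a whole fibre of $p$. Thus $U'=Y\setminus p(X\setminus U)$ is open and nonempty, and $p^{-1}(U')\subset U$. Given a second such set $V$, choose $n\ge1$ with $f^n(U')\cap V'\ne\emptyset$. Then $F^n(U)\cap V\neq\emptyset$.

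This completes the proof of Theorem A. ∎

## 5. Minimality: proof of Theorem B

The following set-up serves this section and the next. Let $\alpha:Z\to Y$ be a factor map from a transitive Smale space, and keep $T$ as in Section 4. The set $T'=\alpha^{-1}(T)$ is dense, since it contains the analogue of $T$ for $Z$.

Rescale the metric of $Z$ so that $4$ is an expansive constant, and replace it by its maximum with $d(\alpha\,\cdot,\alpha\,\cdot)$. We call this metric $d$ too. Then $\alpha$ is $1$-Lipschitz, and after enlarging $N(\varepsilon)$, (E) holds in both spaces. Fix $0<\delta\le1$ such that pairs in $Z$ at distance less than $\delta$ have a $1$-splice. Cover $Z$ by finitely many closed sets $C_i$ of diameter less than $\delta$.

Now assume that $\alpha$ is $u$-resolving.

**Step 1.** *If $v\in T'$ and $y\in W^u(\alpha v)$, then $y=\alpha u$ for some $u\in W^u(v)$.*

Apply (O) to the sets $\alpha(C_i)$. The backward orbit of $\alpha v$ accumulates at a point of the resulting open set. So there is $n<0$ such that $\alpha v_n$ and $y_n$ both lie in that set and $d_{\le n}(\alpha v,y)\le1$.

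If $v_n\in C_i$, then $y_n\in\alpha(C_i)$, so $y=\alpha w$ with $w_n\in C_i$. Let $u$ be a $1$-splice of $(v,w)$ at time $n$. Then $u\in W^u(v)$ and $d_{\mathbb Z}(\alpha u,y)\le2$, so $\alpha u=y$.

**Step 2.** *There is $\gamma>0$ such that $u\in W^u(v)$ and $d^-(\alpha u,\alpha v)<\gamma$ imply $d(u,v)<\delta/2$.*

The compact set
$$Q=\{(a,b)\in Z\times Z:\ d_{\le-1}(a,b)\le\delta/2\le d(a,b)\}$$
consists of pairs of distinct points in a common unstable set. As $\alpha$ is $u$-resolving, there is $\gamma>0$ with $d(\alpha a,\alpha b)\ge\gamma$ on $Q$. Suppose $u\in W^u(v)$ and $d(u,v)\ge\delta/2$. The least $n$ with $d(u_n,v_n)\ge\delta/2$ satisfies $n\le0$ and $(u_n,v_n)\in Q$. So $d^-(\alpha u,\alpha v)\ge\gamma$.

**Step 3.** *The map $\alpha:(T',d)\to(Y,D)$ is uniformly continuous.*

Let $0<\varepsilon<1$ and $m=\max(2N(\varepsilon),N(\gamma))$. Suppose $v,v'\in T'$ and $d_{[-m,m]}(v,v')<\delta/2$. We check (S) for $x=\alpha v$ and $x'=\alpha v'$.

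If $d^-(x,z)\le1$, then $z=\alpha u$ with $u\in W^u(v)$, by Step 1. By (E), $d_{\le-m}(x,z)<\gamma$, so Step 2 gives $d(u_{-m},v_{-m})<\delta/2$. Hence $(v',u)$ has a $1$-splice at time $-m$, and its image is a $1$-splice of $(x',z)$ at that time. Lemma 1 and symmetry give $D(x,x')\le\varepsilon$.

By Step 3, applied to each coordinate, $\iota\alpha:T'\to X$ extends to a continuous map $\beta:Z\to X$. By density and compactness, $\beta$ is a factor map and $p\beta=\alpha$. It is $u$-resolving because $\alpha$ is. ∎

## 6. Lifting: proof of Theorem C

Here we use one standard fact: periodic points are dense in a transitive Smale space ([9, Chapter 7], [1, Chapter 3]).

Let $p':Z\to Y'$ be the cover of $Y'$ from Section 4. It is finite-to-one. Indeed, by Lemma 3, finitely many distinct points of a fibre have pairwise $\frac12$-separated coordinates at all sufficiently negative times, and compactness bounds their number. So $\alpha=\psi p':Z\to Y$ is finite-to-one. Adopt the set-up of Section 5 for this $\alpha$, which need not be resolving.

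**The space $\tilde Y$.** We repeat the construction, now recording futures in $Z$. For $x\in Y$ and $v\in Z$, redefine
$$\phi_x(v)=\min\Big\{1,\ \inf_{w\in Z}\max\big(d^-(x,\alpha w),\,d^+(w,v)\big)\Big\},\qquad D(x,x')=\|\phi_x-\phi_{x'}\|_\infty,$$
$$A(x)=\{i:\ d^-(x,\alpha w)\le1\text{ for some }w\in C_i\}.$$
As before, (1) holds and the sets $\{x:i\in A(x)\}$ are closed. Since $\phi_{\alpha v}(v)=0$,
$$D(x,\alpha v)<r\le1\ \Longrightarrow\ d^-(x,\alpha w)\le r\text{ and }d^+(w,v)\le r\text{ for some }w\in Z. \tag{5}$$
This implies (2), because $\alpha$ is onto and $1$-Lipschitz.

To check Lemma 2, assume its hypotheses and let $d^-(x,\alpha w)\le1$. We first find $w'\in Z$ with
$$d_{\le-m}(x',\alpha w')\le2,\qquad d_{\ge-m}(w',w)\le2.$$

- In case (a), choose $i$ with $w_{-m}\in C_i$. Some $t\in Z$ has $t_{-m}\in C_i$ and $d_{\le-m}(x',\alpha t)\le1$. Let $w'$ be a $1$-splice of $(t,w)$ at time $-m$.
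- In case (b), (E) gives $\phi_{x_{-m}}(w_{-m})<\frac12$. So $\phi_{x'_{-m}}(w_{-m})<1$, which gives $w'$.

The calculation in Lemma 1, with $z=\alpha w$ and $z'=\alpha w'$, gives $d^-(x',\alpha w')\le d^-(x,\alpha w)+\varepsilon$. By (E) in $Z$, $d^+(w',w)\le\varepsilon$. So $\phi_{x'}\le\phi_x+\varepsilon$, and Lemma 2 follows by symmetry.

These are the only properties of $D$ and $A$ used to construct $K$ and in Sections 3 and 4. We therefore obtain a transitive Smale space $\tilde Y=\overline{\iota(T)}$ and a $u$-resolving factor map $\theta:\tilde Y\to Y$, with $\theta^{-1}(y)=\{\iota y\}$ for $y\in T$.

**The space $\tilde Z$.** Let $\tilde Z$ be the closure, in the Smale space $Z\times\tilde Y$, of
$$G=\{(v,\xi):\alpha v=\theta\xi\in T\}=\{(v,\iota\alpha v):v\in T'\}.$$
For small $\varepsilon$, an $\varepsilon$-splice $(u,\zeta)$ of two points of $G$ satisfies $\alpha u=\theta\zeta$, by expansiveness of $Y$. It lies in $G$, because $T$ is a union of unstable sets. Taking limits shows that $\tilde Z$ is a Smale space.

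Both projections of $\tilde Z$ have dense compact image, so they are factor maps. The first is $u$-resolving because $\theta$ is. Each point of the dense set $G$ is a whole fibre of the first projection, so $\tilde Z$ is transitive by the last argument of Section 4.

Let $\theta'$ be the first projection followed by $p'$, and let $\tilde\psi$ be the second projection. Then $\theta'$ is $u$-resolving and $\theta\tilde\psi=\psi\theta'$.

**The map $\tilde\psi$ is $s$-resolving.** Let $(v,\xi),(v',\xi)\in\tilde Z$ with $v'\in W^s(v)$. Note that $\alpha v=\alpha v'$. Given $0<\varepsilon\le1$, choose $0<r\le\varepsilon$ so that pairs in $Z$ at distance at most $3r$ have an $\varepsilon$-splice. Choose $n\ge0$ with $d(v_n,v'_n)<r$. Then choose a periodic point $(u,\zeta)\in\tilde Z$ so close to $(v,\xi)$ that
$$d_{[0,n]}(u,v)<r,\qquad D(\zeta(0),\xi(0))<r.$$
Approximate $(u,\zeta)$ and $(v',\xi)$ by points of $G$, apply (5), and pass to a limit. This gives $w\in Z$ with
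$$d^-(\alpha u,\alpha w)\le r,\qquad d^+(w,v')\le r.$$
It follows that $d_{\le n}(\alpha u,\alpha w)\le2r$ and $d(w_n,u_n)\le3r$.

Let $u'$ be an $\varepsilon$-splice of $(w,u)$ at time $n$. Then $d_{\mathbb Z}(\alpha u',\alpha u)\le3\varepsilon$, so $\alpha u'=\alpha u$. The fibre over the periodic point $\alpha u$ is finite, so $u'$ is periodic. It also lies in the stable set of the periodic point $u$, so $u'=u$. Therefore
$$d(v,v')\le d(v,u)+d(u',w)+d(w,v')\le3\varepsilon .$$
As $\varepsilon$ was arbitrary, $v=v'$. ∎
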